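\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\inte}{\int_{\mathbb{R}^N}}

\begin{document}

\title{Classification of symmetry breaking for standing waves of nonlinear Schr\"odinger equations with trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how symmetry can be broken by the ground states, and by all spectrally stable positive standing waves, of
\[
i\psi_t=-\Delta \psi+V(x)\psi-a|\psi|^q\psi, \quad (t,x)\in \R\times \R^N,
\]
where $V$ is an arbitrary trap and no limit is taken in $a>0$ or $q$. For $N=2$, such a wave is determined by its frequency and by the position and height of its peak, and its symmetry group is the stabilizer of a point. Thus rotational symmetry is either kept or lost completely. For $N\ge3$ this fails, and only reflections and the center of mass impose restrictions. For every finite symmetry group in every dimension $N\geq 2$, we find exactly which subgroups can survive. They can succeed one another in any order as $a$ increases.
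\end{abstract}

\section{Introduction}

This paper concerns the symmetry of standing waves for the attractive nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\psi_t=-\Delta \psi+V(x)\psi-a|\psi|^q\psi, \quad (t,x)\in \R\times \R^N,
\end{equation}
where $N\ge2$, $a>0$, $q>0$ and $(N-2)q<4$. The case $q=2$ is the Gross-Pitaevskii (GP) equation of an attractive Bose-Einstein condensate. Our only assumption on the trap is
\begin{equation}\label{V}
V\ \text{is locally H\"older continuous},\quad V\ge0,\quad \lim_{|x|\to\infty}V(x)=\infty .
\end{equation}

A positive standing wave is a solution $\psi=e^{i\omega t}u(x)$ with $u>0$, so that
\begin{equation}\label{pde}
-\Delta u+(V+\omega)u=au^{q+1}\quad\text{in}\quad\R^N .
\end{equation}
Solutions are always taken in the real space $\mathcal H:=\{u\in H^1(\R^N):\inte Vu^2dx<\infty\}$. The most important ones are the ground states, that is, the non-negative minimizers of
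\begin{equation}\label{min}
d_a(q):=\inf_{\{u\in\mathcal H,\ \|u\|_2=1\}}E_q(u),
\end{equation}
where
\[
E_q(u):=\inte\big(|\nabla u|^2+Vu^2\big)dx-\frac{2a}{q+2}\inte|u|^{q+2}dx .
\]
The Morse index $m(u)$ of a positive solution of (\ref{pde}) is the largest dimension of a subspace of $\mathcal H$ on which
\[
B_u(z):=\inte\Big(|\nabla z|^2+\big(V+\omega-a(q+1)u^q\big)z^2\Big)dx
\]
is negative definite. Since $B_u(u)<0$, one has $m(u)\geq1$. A global or local minimizer satisfies $B_u\ge0$ on $u^\perp$, and hence $m(u)=1$. The same is true of every spectrally stable positive standing wave, see Lemma \ref{inst}.

The isometries of $\R^N$ preserving $V$ form a compact group $G(V)$, which fixes the centroid of a sublevel set of $V$. We put the origin there, so that $G(V)\subset O(N)$, and set
\[
G(u):=\{g\in G(V):\ u\circ g=u\}.
\]
Symmetry breaking means that $G(u)\ne G(V)$.

For $N=q=2$, minimizers exist when $a$ is below the mass $a^*$ of the Townes soliton. Guo and Seiringer \cite{GS} showed that they concentrate at one well of $V$ as $a\nearrow a^*$. Guo, Zeng and Zhou \cite{GZZ} obtained such concentration for fixed $a>a^*$ in the almost critical limit $q\nearrow2$. If the wells are the vertices of a regular $n$-gon, both works conclude that symmetry is broken and that there are at least $n$ ground states. Ring-shaped traps, multi-well traps and local uniqueness were then treated in \cite{GZZ2,GWZZ,GLW}. For large coupling and for bifurcation in double wells we refer to \cite{AFGST,KKP,M}. In these works the form of the asymmetric states is read off from a limit problem.

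Away from such limits, the available tools rely on reflections. Moving planes \cite{GNN} give symmetry under monotonicity conditions on $V$. For radial problems, minimizers and solutions of low Morse index are axially symmetric \cite{Lo,Ma,P,PW}, and \cite{Gl} gives a version of this within a $k$-fold symmetric class. These results leave open the basic question about a symmetry breaking transition:
\begin{center}
{\em Given the group $G=G(V)$, which subgroups can be the group $G(u)$ of a ground state?}
\end{center}
For example, can the ground state of a hexagonal trap have three-fold or two-fold rotational symmetry at intermediate values of $a$ and $q$, before it settles in one well?

We answer this question for all finite groups. For $G\subset O(N)$ and $x\in\R^N$, let $G_x$ be the stabilizer of $x$, and let $W_x$ be the subgroup generated by the hyperplane reflections contained in $G_x$. We call a subgroup $H\subset G$ {\em admissible} if, for some $x\in\R^N$,
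\begin{equation}\label{adm}
H=G_x\quad\text{when } N=2,\qquad\qquad W_x\subset H\subset G_x\quad\text{when } N\ge3 .
\end{equation}
Our {\em main result} consists of the next two theorems.

\begin{thm}\label{thm1}
Assume (\ref{V}) and write $G=G(V)$. Let $u$ be a positive solution of (\ref{pde}) with $m(u)=1$, for instance a ground state. Then $G(u)$ is admissible. More precisely:
\begin{itemize}
\item[(i)] If $N=2$, then $G(u)=G_{\nabla u(0)}$. In particular, either $G(u)=G$, or $G(u)$ contains no rotation other than the identity.
\item[(ii)] In every dimension, $W_b\subset G(u)\subset G_b$, where $b=\inte x\,u^2dx$.
\end{itemize}
\end{thm}

Conversely, for finite groups there is no other restriction, either on the subgroups or on the order in which they appear.

\begin{thm}\label{thm2}
Let $G\subset O(N)$ be finite, let $H_1,\cdots,H_n$ be admissible subgroups, and let $0<q\le 4/N$. Then there exist $V\in C^\infty(\R^N)$ satisfying (\ref{V}) and $G(V)=G$, and intervals $I_1<\cdots<I_n$ of positive length in $(0,\infty)$, with the following property. For every $a\in I_j$, problem (\ref{min}) has exactly $[G:H_j]$ non-negative minimizers. They form one $G$-orbit, and one of them satisfies $G(u)=H_j$.

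For $q>4/N$ and $(N-2)q<4$, the same holds if the infimum in (\ref{min}) is restricted to $\|\nabla u\|_2^2\le K$ for a suitable $K$. The minimizers then satisfy $\|\nabla u\|_2^2<K$, so they are local minimizers of $E_q$ on the unit sphere.
\end{thm}

\begin{rem}
If a planar trap has the symmetry group of a regular $n$-gon, as in \cite{GS,GZZ}, then for all $a$ and $q$ each ground state has an orbit of exactly $1$, $n$ or $2n$ elements. The intermediate states of the hexagonal trap never occur as ground states. For $N\ge3$, on the other hand, {\em every} subgroup occurs as soon as $G$ is finite and contains no reflection. For instance, the rotation group of the cube can break to that of the tetrahedron. The center of mass then stays at the origin, and even the second moments of $u^2$ remain isotropic. Theorem \ref{thm2} includes the cubic GP equation in $\R^3$.
\end{rem}

The reason for the difference between the dimensions is the following rigidity of planar solutions.

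\begin{thm}\label{thm3}
Let $N=2$ and assume (\ref{V}). Let $u,v$ be positive solutions of (\ref{pde}) with the same $\omega$. If
\begin{equation}\label{contact}
u(x)-v(x)=o\big(|x-x_0|^{m(u)+m(v)-1}\big)\quad\text{as}\quad x\to x_0
\end{equation}
at one point $x_0$, then $u\equiv v$. In particular, a positive solution of Morse index one is determined, among such solutions, by $\omega$, $u(x_0)$ and $\nabla u(x_0)$.

Moreover, for each $q\in(0,2]$ and all but countably many $a$, two ground states coincide whenever they have a common maximum point and the same maximum value.
\end{thm}

A free soliton is specified by the position and height of its peak. Theorem \ref{thm3} says that this survives in any planar trap. In contrast with local uniqueness theorems such as \cite{GLW}, it needs neither concentration nor a non-degeneracy condition.

We can also measure exactly how far a partially symmetric planar state must be from stability.

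\begin{thm}\label{thm4}
Let $N=2$, assume (\ref{V}), and let $u$ be any positive solution of (\ref{pde}) with $G(u)\ne G(V)$. If $G(u)$ contains a rotation of order $k\ge2$, then $m(u)\ge k$. Furthermore, the linearization of (\ref{nls}) at $e^{i\omega t}u$ has at least $k-1$ positive eigenvalues, counted with multiplicity.

The bound $m(u)\geq k$ is sharp. If $G\subset O(2)$ is finite and $H\ne G$ is a subgroup containing exactly $k\ge2$ rotations, then for suitable $V$ and $a$ there is a positive solution with $G(V)=G$, $G(u)=H$ and $m(u)=k$.
\end{thm}

\begin{rem}
Theorem \ref{thm3} fails to every order in $\R^3$. Apply Theorem \ref{thm2} to the group $G$ generated by a rotation $g$ of order $2k$, with $H$ generated by $g^2$. The two minimizers have the same $\omega$, and their smooth difference $w$ satisfies $w\circ g=-w$. Hence $w$ vanishes to order at least $k$ along the whole axis.
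\end{rem}

Several ideas in the proofs are borrowed. The use of convexity to test the linearized operator with a difference of solutions is due to Pacella \cite{P}, and Theorem \ref{thm1}(ii) is essentially her reflection argument. Differences of two minimizers are also a standard tool in uniqueness proofs, see \cite{Lin,BL}. Theorem \ref{thm3} is a nonlinear counterpart of Cheng's bound \cite{C} for the multiplicity of eigenvalues on surfaces. The use of embedded graphs when $N\ge3$ is in the spirit of Colin de Verdi\`ere \cite{CdV}, who showed that no such bound holds in higher dimensions.

Our results do not decide whether symmetry is broken in a given trap, and they do not bound the number of orbits of ground states. The converse, Theorem \ref{thm2}, is proved for finite groups only.

Section 2 contains the estimates on nodal domains. In Section 3 we deduce Theorems \ref{thm3} and \ref{thm1} and the first part of Theorem \ref{thm4}. In Section 4 we construct the traps for Theorem \ref{thm2} and for the sharpness in Theorem \ref{thm4}. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$.

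\section{Nodal Estimates}

In this section we bound the number of nodal domains of the difference of two solutions, from above in any dimension and from below in the plane.

We use the following standard facts. The embedding of $\mathcal H$ in $L^2\cap L^{q+2}$ is compact. By Moser iteration and Schauder theory, a positive solution $u\in\mathcal H$ of (\ref{pde}) is bounded, is of class $C^2$, and tends to zero at infinity. By comparison, $u\le Ce^{-|x|/2}$. In particular $m(u)$ is finite and $\inte xu^2dx$ is well defined.

\begin{lem}\label{upper}
Let $u,v$ be positive solutions of (\ref{pde}) with the same $\omega$. Then $\{u>v\}$ has at most $m(u)$ connected components, and $\{u<v\}$ has at most $m(v)$.
\end{lem}

\noindent{\bf Proof.} Put $w=u-v$, and let $D$ be a component of $\{w>0\}$. Since $w\in C^1$ vanishes on $\partial D$, the function $w_D:=w\mathbf 1_D$ is locally Lipschitz, with gradient $\mathbf 1_D\nabla w$ almost everywhere. Thus $w_D\in\mathcal H$. Testing the difference of the two equations with $w_D$ gives
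\[
B_u(w_D)=a\int_D\big[u^{q+1}-v^{q+1}-(q+1)u^q(u-v)\big]\,w\,dx .
\]
The bracket is negative in $D$, by the strict convexity of $s\mapsto s^{q+1}$. Hence $B_u(w_D)<0$. Functions $w_D$ belonging to different components are $B_u$-orthogonal, so there are at most $m(u)$ of them. The second statement follows by exchanging $u$ and $v$. \qed\\

Now let $N=2$ and suppose that $w=u-v\not\equiv0$. Then $\Delta w=c(x)w$ with a locally H\"older continuous coefficient $c$. By the theorem of Hartman and Wintner \cite{HW} (see also \cite{Bers}), a nontrivial solution of such an equation vanishes only to finite order, and its leading term is a homogeneous harmonic polynomial. That is, in polar coordinates centered at a zero $x_0$,
\begin{equation}\label{HW}
w=Ar^\ell\cos\big(\ell(\theta-\theta_0)\big)+o(r^\ell)\quad\text{as}\quad r\to0,
\end{equation}
with $A>0$ and an integer $\ell\geq1$.

\begin{lem}\label{lower}
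Let $w\in C(\R^2)$ satisfy (\ref{HW}).
\begin{itemize}
\item[(i)] The set $\{w\ne0\}$ has at least $\ell+1$ components.
\item[(ii)] If $w$ is invariant under the rotation $R$ by $2\pi/k$ about $x_0$, then one of the sets $\{w>0\}$, $\{w<0\}$ has at least $k$ components.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} For small $r_0>0$, the function $w$ has the sign $(-1)^j$ on the segment
\[
S_j:=\{0<r\le r_0,\ \theta=\theta_0+j\pi/\ell\},\qquad j\in\mathbb Z/2\ell\mathbb Z .
\]
Let $D_j$ be the component of $\{w\ne0\}$ containing $S_j$, and write $i\sim j$ if $D_i=D_j$. Neighboring indices are not equivalent. We claim that the relation is non-crossing:
\begin{equation}\label{nc}
i,\,i',\,j,\,j'\ \text{distinct and in cyclic order},\quad i\sim j,\quad i'\sim j'\qquad\Longrightarrow\qquad i\sim i' .
\end{equation}
Indeed, join $S_i$ to $S_j$ by a simple polygonal arc in $D_i$ which meets $S_i\cup S_j$ only at its ends. Closing this arc along $S_i$ and $S_j$ gives a polygonal Jordan curve $\gamma\subset D_i\cup\{x_0\}$. Near $x_0$, the two sectors bounded by $S_i$ and $S_j$ lie on different sides of $\gamma$. The connected set $D_{i'}$ enters both sectors, so it meets $\gamma$. Since $x_0\notin D_{i'}$, we get $D_{i'}=D_i$.

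(i) We show by induction that a non-crossing equivalence relation on $p\ge2$ cyclically ordered points, in which neighbors are never equivalent, has at least $p/2+1$ classes. This is clear if all classes are singletons. Otherwise choose $i\sim j$ with $i\ne j$, and split the cycle into the two cycles $(i,\cdots,j-1)$ and $(j,\cdots,i-1)$. Their lengths satisfy $p_1,p_2\ge2$ and $p_1+p_2=p$. Both cycles inherit the hypotheses, because $j-1\not\sim j\sim i$ and $i-1\not\sim i\sim j$. By (\ref{nc}), only the class of $i$ meets both of them. The number of classes is therefore at least
\[
\Big(\frac{p_1}2+1\Big)+\Big(\frac{p_2}2+1\Big)-1=\frac p2+1 .
\]
Taking $p=2\ell$ proves (i).

(ii) The leading term in (\ref{HW}) is invariant under $R$. Hence $k$ divides $\ell$, and $RD_j=D_{j+2\ell/k}$. Suppose that both $\{w>0\}$ and $\{w<0\}$ have fewer than $k$ components. Then $D_0$ and $D_1$ are invariant under subgroups of $\langle R\rangle$ of orders $k_0\ge2$ and $k_1\ge2$, respectively. With $\alpha=2\ell/k_0$ and $\beta=2\ell/k_1$, we obtain
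\[
0\sim\alpha,\qquad 1\sim2\ell+1-\beta,\qquad 2\le\alpha,\beta\le\ell .
\]
Since $0<1<\alpha<2\ell+1-\beta<2\ell$, it follows from (\ref{nc}) that $0\sim1$, which is false. \qed\\

We finally recall the link between the Morse index and the dynamics. Set
\[
L_-=-\Delta+V+\omega-au^q,\qquad L_+=L_--aqu^q .
\]
Linearizing (\ref{nls}) with $\psi=e^{i\omega t}(u+f+ig)$ gives $f_t=L_-g$ and $g_t=-L_+f$. The standing wave is spectrally stable if this system has no eigenvalue with positive real part. The next lemma is the criterion of Jones \cite{J} and Grillakis \cite{Gr}. We include the short proof available for traps.

\begin{lem}\label{inst}
For any positive solution $u$ of (\ref{pde}), the linearized system has at least $m(u)-1$ positive eigenvalues, counted with multiplicity.
\end{lem}

\noindent{\bf Proof.} The operator $L_-$ has compact resolvent, and $L_-u=0$ with $u>0$. Thus $L_-$ is positive and invertible on $u^\perp$. Let $\Pi$ be the projection onto $u^\perp$, and consider on this space
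\[
T_\sigma:=\Pi L_+\Pi+\sigma^2L_-^{-1},\qquad\sigma\ge0 .
\]
Its eigenvalues depend continuously on $\sigma$, and at least $m(u)-1$ of them are negative at $\sigma=0$. On the other hand, $T_\sigma\ge2\sigma-aq\|u\|_\infty^q>0$ for large $\sigma$. So each negative eigenvalue reaches zero at some $\sigma>0$. If $T_\sigma f=0$, then $g=-\sigma^{-1}L_+f$ satisfies $L_-g=\sigma f$. Hence $(f,g)$ is an eigenvector with eigenvalue $\sigma$. \qed

\section{Rigidity and Symmetry Breaking}

We now compare the upper and lower bounds of Section 2. Note that if $u$ solves (\ref{pde}) and $g\in G(V)$, then $u\circ g$ is a solution with the same $\omega$ and the same Morse index.\\

\noindent\textbf{Proof of Theorem \ref{thm3}.} Suppose that $w=u-v\not\equiv0$. By (\ref{contact}), the order in (\ref{HW}) satisfies $\ell\ge m(u)+m(v)$. However, Lemmas \ref{upper} and \ref{lower}(i) give $\ell+1\le m(u)+m(v)$. This contradiction proves the first assertion. If $m(u)=m(v)=1$, then (\ref{contact}) says precisely that $u(x_0)=v(x_0)$ and $\nabla u(x_0)=\nabla v(x_0)$.

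The function $a\mapsto d_a(q)$ is an infimum of affine functions. It is therefore concave, and differentiable at all but countably many points of the interval where it is finite. Let $a$ be a point of differentiability and let $u$ be any minimizer. As a function of the coupling, $E_q(u)$ is affine and touches the graph of $d_\cdot(q)$ from above at $a$. Together with (\ref{pde}), this gives
\[
\inte u^{q+2}dx=-\frac{q+2}{2}\,\partial_ad_a(q),\qquad \omega=-d_a(q)+\frac{qa}{q+2}\inte u^{q+2}dx .
\]
Thus all ground states have the same $\omega$, a fact also used in \cite{GWZZ}. It remains to apply the first assertion at the common maximum point. \qed\\

\noindent\textbf{Proof of Theorem \ref{thm1}.} (i) For $g\in G$, the solution $v=u\circ g$ satisfies $v(0)=u(0)$ and $\nabla v(0)=g^{-1}\nabla u(0)$. By Theorem \ref{thm3}, we have $v\equiv u$ if and only if $g$ fixes $\nabla u(0)$. If $\nabla u(0)=0$, then $G(u)=G$. Otherwise no nontrivial rotation fixes $\nabla u(0)$.

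(ii) The inclusion $G(u)\subset G_b$ follows by a change of variables. Let $\sigma\in G\setminus G(u)$ be the reflection in a hyperplane $\{x\cdot e=0\}$. The function $w=u-u\circ\sigma\not\equiv 0$ is odd under $\sigma$. By Lemma \ref{upper}, the set $\{w>0\}$ is connected. It thus lies on one side of the hyperplane, say in $\{x\cdot e>0\}$. Its mirror image $\{w<0\}$ lies on the other side. Consequently,
\[
b\cdot e=\int_{\{x\cdot e>0\}}(x\cdot e)\,(u+u\circ\sigma)\,w\,dx>0,
\]
and $\sigma\notin G_b$. So every reflection in $G_b$ belongs to $G(u)$. \qed\\

\noindent\textbf{Proof of the first part of Theorem \ref{thm4}.} The group $G(u)$ contains the rotation $R$ by $2\pi/k$. Choose $g\in G(V)\setminus G(u)$ and put $w=u-u\circ g$. Then $w\not\equiv0$ and $w(0)=0$. Since $gR=R^{\pm1}g$, the function $w$ is invariant under $R$. By Lemma \ref{lower}(ii), one of the sets $\{w>0\}$, $\{w<0\}$ has at least $k$ components. Lemma \ref{upper} then gives $m(u)\ge k$, and Lemma \ref{inst} gives the $k-1$ positive eigenvalues. \qed

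\section{Construction of the Traps}

To realize a subgroup $H$, we build a trap with deep, connected wells which are permuted by $G$ with stabilizer $H$. A weak attraction then selects exactly one well. When $N\ge3$, the wells can pass around one another without touching.

\begin{lem}\label{well}
Let $G\subset O(N)$ be finite and let $H$ be admissible. Then there is a bounded connected open set $D$ with smooth boundary such that $0\notin\overline D$ and
\begin{equation}\label{prec}
hD=D\quad\text{for}\ h\in H,\qquad g\overline D\cap\overline D=\emptyset\quad\text{for}\ g\in G\setminus H .
\end{equation}
\end{lem}

\noindent{\bf Proof.} It suffices to find a compact connected $H$-invariant set $\Gamma$ such that $0\notin\Gamma$ and $g\Gamma\cap\Gamma=\emptyset$ for $g\notin H$. Indeed, take a smooth $H$-invariant function $\eta$, equal to $1$ on $\Gamma$ and supported in a thin neighborhood of $\Gamma$. If $c\in(0,1)$ is a regular value of $\eta$, the component of $\{\eta>c\}$ containing $\Gamma$ has the required properties.

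Let $b$ be a point for which (\ref{adm}) holds. Choose an open ball $\mathcal B$ centered at $b$ such that $g\mathcal B\cap\mathcal B=\emptyset$ for $g\notin G_b$. If $N=2$, then $H=G_b$, and we take for $\Gamma$ a small circle centered at $b$.

If $N\ge3$, we set, for $x,y\in\mathcal B$,
\[
\Gamma:=\bigcup_{h,h'\in H}[hx,h'y]\subset\mathcal B .
\]
This union of segments is compact, connected and $H$-invariant. We show that it has the other two properties for almost every $(x,y)$.

We use the following observation. If a smooth $d$-parameter family of linear maps on $\R^{2N}$ has rank at least $d+1$ everywhere, then the union of the kernels has measure zero. To see this, select locally $d+1$ independent rows. Their kernels sweep out a smooth image of a set of dimension $d+(2N-d-1)<2N$, and countably many such images cover the union.

If $0\in\Gamma$, then $(1-s)hx+sh'y=0$ for some $h,h'\in H$ and $s\in[0,1]$. This is a one-parameter family of rank $N$, so it excludes a null set. Next, if $\Gamma$ meets $g\Gamma$ with $g\notin H$, then $g\in G_b$ and
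\begin{equation}\label{cross}
\big((1-s)k_1-(1-t)k_3\big)x+\big(sk_2-tk_4\big)y=0
\end{equation}
for some $k_1,k_2\in H$, $k_3,k_4\in gH$ and $s,t\in[0,1]$. There are two cases.

For $s\ne t$, the map $sk_2-tk_4$ is invertible, because $k_2$ and $k_4$ are isometries. Thus (\ref{cross}) is a two-parameter family of rank $N\ge3$.

For $s=t$, note that $k_1^{-1}k_3$ and $k_2^{-1}k_4$ lie in $G_b\setminus H$. Since $W_b\subset H$, neither is the identity or a reflection. Hence $k_1-k_3$ and $k_2-k_4$ have rank at least $2$, and (\ref{cross}) is a one-parameter family of rank at least $2$.

In both cases only a null set of pairs $(x,y)$ is excluded, and the lemma follows. \qed\\

We now define the traps for Theorem \ref{thm2}. Let $D_j$ be the set given by Lemma \ref{well} for $H_j$. Put $c_j:=\frac2{q+2}\|\varphi\|_{q+2}^{q+2}$, where $\varphi$ is the $L^2$-normalized first Dirichlet eigenfunction of $D_j$. Replacing $D_j$ by $\tau D_j$ preserves (\ref{prec}) and multiplies $c_j$ by $\tau^{-Nq/2}$. By shrinking the sets successively, we may assume that they lie in disjoint closed annuli centered at the origin, and that
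\[
c_1<c_2<\cdots<c_n .
\]
Let $\Omega_1,\cdots,\Omega_r$ be all the distinct sets $gD_j$, and let $\Omega$ be their union. We call $gD_j$ a well of type $j$. The wells have disjoint closures. Let $\lambda_i$ and $\varphi_i\geq 0$ be the first Dirichlet eigenvalue and the normalized eigenfunction of $\Omega_i$, extended by zero. Set
\[
X:=\mathrm{span}\{\varphi_1,\cdots,\varphi_r\},\qquad\Lambda:=1+\max_i\lambda_i .
\]
Choose non-negative $G$-invariant functions $U,P\in C_0^\infty(\R^N)$ with
\[
U=\Lambda-\lambda_i\ \text{ on }\Omega_i,\qquad P=c_j^2\ \text{ on the wells of type }j .
\]

To rule out additional symmetries, we mark finitely many points. Take a point $p$ with trivial stabilizer in $G$, far from the supports of $U$ and $P$. Take a basis $p_1,\cdots,p_N$ of $\R^N$ consisting of points close to $p$ with distinct norms, and let $Y=\bigcup_lGp_l$. If $\gamma\in O(N)$ preserves $Y$, then $\gamma p_l=g_lp_l$ with $g_l\in G$. Since $|g_lp_l-g_1p_1|=|p_l-p_1|$ is small, we have $g_l=g_1$ for all $l$. Hence $\gamma=g_1\in G$.

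Finally, choose a smooth $G$-invariant function $\chi\ge0$ whose zero set is $\overline\Omega\cup Y$, with $\chi(x)=|x|^2$ for large $|x|$. For $M\ge1$ define
\[
A_M(z):=\inte\Big(|\nabla z|^2+(U+M\chi-\Lambda)z^2\Big)dx .
\]
Then $A_M=0$ on $X$, and
\begin{equation}\label{grad}
\|\nabla z\|_2^2\le\Lambda+A_M(z)\quad\text{if}\quad\|z\|_2=1 .
\end{equation}

\begin{lem}\label{comp}
Suppose that $M_k\to\infty$, $\|z_k\|_2=1$ and $\limsup_kA_{M_k}(z_k)\le0$. Then, along a subsequence, $A_{M_k}(z_k)\to0$ and $z_k$ converges in $L^2\cap L^{q+2}$ to a unit vector of $X$.
\end{lem}

\noindent{\bf Proof.} The quantities $\|\nabla z_k\|_2$ and $M_k\inte\chi z_k^2dx$ are bounded. So a subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^{q+2}$ to a unit vector $z$, which vanishes almost everywhere outside $\overline\Omega$. Since the wells are smooth and have disjoint closures, $z|_{\Omega_i}\in H_0^1(\Omega_i)$. By lower semicontinuity,
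\[
0\le\sum_i\int_{\Omega_i}\big(|\nabla z|^2-\lambda_iz^2\big)dx\le\liminf_kA_{M_k}(z_k)\le\limsup_kA_{M_k}(z_k)\le0 .
\]
Each $\Omega_i$ is connected, so $\lambda_i$ is simple and $z\in X$. \qed\\

Applying Lemma \ref{comp} to the lowest eigenfunctions of $A_M$, we see that $\inf_{\|z\|_2=1}A_M(z)\to0$ as $M\to\infty$. For $\eps\in(0,1)$ we can therefore choose $M_\eps\ge1/\eps$ such that $A^\eps:=A_{M_\eps}$ satisfies
\begin{equation}\label{low}
A^\eps(z)\ge-\eps^2\|z\|_2^2\quad\text{for all}\ z .
\end{equation}
Our trap is
\[
V_\eps:=U+\eps P+M_\eps\chi .
\]
It is smooth and $G$-invariant, and it satisfies (\ref{V}). Its high level sets are spheres centered at the origin, and its zero set is $Y$. Hence $G(V_\eps)=G$. Below, $C$ denotes constants independent of $\eps$.

\begin{lem}\label{lim}
Along a sequence $\eps\to0$, let $\nu_\eps\to\nu$ in $\R$ and $h_\eps\to h$ in $L^{(q+2)/q}$. Suppose that $\|z_\eps\|_2=1$ and
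\begin{equation}\label{form}
A^\eps(z_\eps)+\eps\inte(P+\nu_\eps-h_\eps)z_\eps^2dx\le0 .
\end{equation}
Then a subsequence of $z_\eps$ converges in $L^2$ to a unit vector $z\in X$ with $\inte(P+\nu-h)z^2dx\le0$.
\end{lem}

\noindent{\bf Proof.} By the H\"older and Sobolev inequalities, (\ref{form}) gives $A^\eps(z_\eps)\le C\eps(1+\|\nabla z_\eps\|_2^2)$. In view of (\ref{grad}), the sequence $z_\eps$ is bounded in $H^1$, and $A^\eps(z_\eps)\le C\eps$. Lemma \ref{comp} yields convergence in $L^2\cap L^{q+2}$ along a subsequence. Now divide (\ref{form}) by $\eps$, use (\ref{low}), and pass to the limit. \qed\\

\noindent\textbf{Proof of Theorem \ref{thm2}.} We take $V=V_\eps$, $a=\eps t$ and $K=\Lambda+1$. For $\|u\|_2=1$,
\[
E_q(u)=\Lambda+A^\eps(u)+\eps F_t(u),\qquad F_t(u):=\inte Pu^2dx-\frac{2t}{q+2}\inte|u|^{q+2}dx .
\]
If $\Omega_i$ has type $l$, then $F_t(\varphi_i)=c_l^2-tc_l$. At $t=2c_j$ this equals $(c_l-c_j)^2-c_j^2$. So there are disjoint compact intervals $J_j\subset(0,\infty)$ around $2c_j$ such that
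\begin{equation}\label{select}
c_j^2-tc_j<c_l^2-tc_l\quad\text{for}\quad t\in J_j,\ l\ne j .
\end{equation}
We show in three steps that $I_j=\eps J_j$ has the required property when $\eps$ is small.\\

\noindent{\em Step 1: Existence.} Let $\mathcal S:=\{u\in\mathcal H:\|u\|_2=1,\ \|\nabla u\|_2^2\le K\}$. We have $|F_t|\le C$ on $\mathcal S$. By compactness, $E_q$ has a non-negative minimizer on $\mathcal S$. Let $u_\eps$ be any such minimizer. Comparison with $\varphi_i$, for a well $\Omega_i$ of type $j$, gives
\begin{equation}\label{up}
A^\eps(u_\eps)+\eps F_t(u_\eps)\le\eps(c_j^2-tc_j).
\end{equation}
Thus $A^\eps(u_\eps)\le C\eps$, and (\ref{grad}) shows that $\|\nabla u_\eps\|_2^2<K$ for small $\eps$. Hence $u_\eps$ is a local minimizer on the unit sphere. It solves (\ref{pde}) with some $\omega_\eps$, and it is positive by the maximum principle.

If $q\le4/N$, the Gagliardo-Nirenberg inequality gives $\|u\|_{q+2}^{q+2}\le C(1+\|\nabla u\|_2^2)$ on the unit sphere. For small $\eps$, every unit vector outside $\mathcal S$ then has energy at least $(1-C\eps)K-C\eps$, which exceeds $E_q(\varphi_i)=\Lambda+O(\eps)$. In this case the minimizers on $\mathcal S$ are exactly those of (\ref{min}).\\

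\noindent{\em Step 2: Concentration in one well.} Consider any sequence $\eps\to0$, any $t_\eps\to t$ in $J_j$, and corresponding minimizers $u_\eps$. By Lemma \ref{comp}, along a subsequence,
\[
u_\eps\to u_0=\sum_is_i\varphi_i\ \text{ in }L^2\cap L^{q+2},\qquad s_i\ge0,\quad\sum_is_i^2=1 .
\]
From (\ref{low}) and (\ref{up}) we get $F_t(u_0)\le c_j^2-tc_j$. On the other hand, $s_i^{q+2}\le s_i^2$, and so by (\ref{select}),
\[
F_t(u_0)\ge\sum_is_i^2F_t(\varphi_i)\ge c_j^2-tc_j .
\]
Equality forces $u_0=\varphi_i$ for a single well $\Omega_i$ of type $j$. Returning to (\ref{low}) and (\ref{up}), we find that $A^\eps(u_\eps)=o(\eps)$. Testing (\ref{pde}) with $u_\eps$ then gives
\begin{equation}\label{nu}
\frac{\omega_\eps+\Lambda}{\eps}\to\nu:=-c_j^2+\frac{q+2}2\,tc_j .
\end{equation}
For every type $l$ we have $c_l^2>c_l^2-tc_l\ge c_j^2-tc_j>-\nu$. Therefore
\begin{equation}\label{pos}
P+\nu>0\quad\text{on}\quad\Omega .
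\end{equation}

\noindent{\em Step 3: Uniqueness in each well.} By Step 2, for small $\eps$ and all $t\in J_j$, every non-negative minimizer lies within $L^2$-distance $1/2$ of some $\varphi_i$ of type $j$. This $\varphi_i$ is unique, since the $\varphi_i$ are orthonormal. We claim that, for small $\eps$, at most one minimizer is attached to each well in this way.

If not, there are $\eps\to0$, $t_\eps\to t\in J_j$ and minimizers $u_\eps\ne v_\eps$ which converge in $L^2\cap L^{q+2}$ to the same $\varphi_i$. Let $\omega_\eps$ and $\omega_\eps'$ be their multipliers. The difference $w=u_\eps-v_\eps$ satisfies
\[
-\Delta w+\Big(V_\eps+\frac{\omega_\eps+\omega_\eps'}2-\eps h_\eps\Big)w=\frac{\omega_\eps'-\omega_\eps}2\,(u_\eps+v_\eps),
\]
where $h_\eps$ lies pointwise between $t_\eps(q+1)u_\eps^q$ and $t_\eps(q+1)v_\eps^q$. In particular, $h_\eps\to h:=t(q+1)\varphi_i^q$ in $L^{(q+2)/q}$.

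Because the two masses are equal, $w$ is orthogonal to $u_\eps+v_\eps$. Testing with $w$, we see that $z_\eps=w/\|w\|_2$ satisfies (\ref{form}) with equality, where
\[
\nu_\eps=\frac1\eps\Big(\Lambda+\frac{\omega_\eps+\omega_\eps'}2\Big)\to\nu
\]
by (\ref{nu}). The limit $z\in X$ given by Lemma \ref{lim} is orthogonal to $\varphi_i$, so it vanishes on $\Omega_i$. Hence $hz^2=0$, and $\inte(P+\nu)z^2dx\le0$. This contradicts (\ref{pos}) and proves the claim.

The map sending a minimizer to its well is thus injective, and it commutes with the action of $G$. By (\ref{prec}), the group $G$ acts transitively on the $[G:H_j]$ wells of type $j$, and the stabilizer of $D_j$ is $H_j$. So the map is a bijection onto these wells, and the minimizer attached to $D_j$ has $G(u)=H_j$. \qed

\begin{rem}
Replacing $u$ by $\tau^{N/2}u(\tau x)$ and $V$ by $\tau^2V(\tau x)$ multiplies the coupling by $\tau^{2-Nq/2}$. For $q\ne4/N$, the interval $I_1$ can therefore be made to contain any prescribed value of $a$. In particular, for $N=2$ and $q<2$, all the intervals can be placed in the range $a>a^*$ studied in \cite{GZZ}.
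\end{rem}

\noindent\textbf{Proof of the second part of Theorem \ref{thm4}.} The group $H$ is cyclic of order $k$ or dihedral of order $2k$. In the first case, choose a point $b\neq 0$ with trivial stabilizer in $G$. In the second case, choose $b\ne0$ on a mirror of $H$. In both cases the orbit $Hb$ has $k$ points. We repeat the above construction, taking as wells small congruent discs centered at the points of $Gb$, with $P=0$ and $a=\eps$.

Let $u_\eps\ge0$ minimize $E_q$ over the $H$-invariant functions in $\mathcal S$. We compare $u_\eps$ with the $H$-invariant unit vectors of $X$. As in Step 1, this gives $\|\nabla u_\eps\|_2^2<K$. Averaging test functions over $H$ then shows that $u_\eps$ is a positive solution of (\ref{pde}).

As in Step 2, along a subsequence $u_\eps\to u_0=\sum_is_i\varphi_i$, where $u_0$ maximizes $\sum_i|s_i|^{q+2}$ among the $H$-invariant unit vectors of $X$. Moreover,
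\[
\frac{\omega_\eps+\Lambda}\eps\to\nu:=\int_{\R^2}u_0^{q+2}dx>0 .
\]
Every $H$-orbit of wells has at least $k$ elements. Hence $s_i^2\le1/k$ and $\sum_is_i^{q+2}\le k^{-q/2}$, and this value is attained on the orbit $Hb$. It follows that $u_0$ occupies exactly $k$ wells, whose centers are equally spaced on a circle about the origin.

For small $\eps$ in the subsequence, $G(u_\eps)$ contains $H$ and preserves this set of $k$ wells. In the cyclic case $G$ acts freely on the wells, so $|G(u_\eps)|\le k$. In the dihedral case $|G(u_\eps)|\le2k$, because the centers are equally spaced. Thus $G(u_\eps)=H$, and $m(u_\eps)\ge k$ by the first part of the theorem.

Suppose that $m(u_\eps)>k$ along a further subsequence. Then there are unit vectors $z_\eps$ with $B_{u_\eps}(z_\eps)<0$ which are orthogonal to the $k$ functions $\varphi_i$ of the occupied wells. Lemma \ref{lim} applies with $h=(q+1)u_0^q$. The limit $z\in X$ vanishes on the occupied wells, so the lemma gives $\nu\le0$, a contradiction. Hence $m(u_\eps)=k$ for small $\eps$ in the subsequence. \qed

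\end{document}
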